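\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\bz}{{\boldsymbol 0}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fA}{{\mathfrak A}}

\begin{document}

\title[Local solubility over thin sets]{A short proof of the local solubility
theorem for random homogeneous polynomials over thin sets}
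\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a non-singular integral form of degree $k$ in the
$N=\binom{n+d-1}{d}$ coefficients of a form of degree $d$ in $n$ variables.
Lee, Lee and Yeon proved that, for $k$ in an explicit range, the everywhere
locally soluble forms have a density among the integer zeros of $P$, equal to a
product of local densities. We give a short proof of their theorem in its full
range, together with their criterion for the density to be positive. A single
rescaling of Weyl's inequality replaces their analysis of major and minor arcs,
and one polynomial relation, supplied by Noether normalization, replaces their
appeal to the geometric sieve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the frequency with which a projective hypersurface has
points over every completion of $\Q$. An integral form of degree $d$ in $n$
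variables has a nontrivial $p$-adic zero for every prime $p$ when $n>d^{2^d}$, by
Wooley \cite{Wo98}, and for every large $p$ when $n>d^2$, by Ax and Kochen
\cite{AK}. With few variables, or at the real place, solubility may fail, and it
is natural to ask a statistical question instead.

Let $n,d\geq 2$ and $N=\binom{n+d-1}{d}$. Write $f_{\ba}$ for the form of degree
$d$ in $n$ variables with coefficient vector $\ba=(a_1,\dots,a_N)$, and
$V_{\ba}\subseteq\PP^{n-1}$ for its zero locus. We call $V_{\ba}$ \emph{locally
soluble} if $V_{\ba}(\Q_v)\neq\emptyset$ for all places $v$ of $\Q$. Poonen and
Voloch \cite[Theorem 3.6]{PV}, building on Poonen and Stoll \cite{PS}, expressed
the density of such $\ba$ in $\Z^N$ as a product of local densities.

Now confine $\ba$ to the zeros of a non-singular form $P\in\Z[t_1,\dots,t_N]$ of
degree $k$, and put
\begin{align*}
\fA(A;P)&=\{\ba\in[-A,A]^N\cap\Z^N:\ P(\ba)=0\},\\
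\varrho^{P,\mathrm{loc}}_{d,n}(A)
&=\frac{\#\{\ba\in\fA(A;P):\ V_{\ba}\ \text{is locally soluble}\}}{\#\fA(A;P)}.
\end{align*}
To describe the local densities, let $\Omega_\infty=[-1,1]^N$,
$\Omega_p=\Z_p^N$ and
\[
T_v=\{\ba\in\Omega_v:\ V_{\ba}(\Q_v)\neq\emptyset\}.
\]
For $S\subseteq\Omega_v$ we set, whenever the limit exists,
\begin{align*}
\sigma_p(S)&=\lim_{r\to\infty}p^{-r(N-1)}
\#\{\ba \bmod p^r:\ \ba\in S,\ P(\ba)\equiv0 \bmod p^r\},\\
\sigma_\infty(S)&=\lim_{\eta\to0+}(2\eta)^{-1}
\operatorname{vol}\{\y\in S:\ |P(\y)|<\eta\}.
\end{align*}
Finally, let
\[
m=n+\binom{n+d-2}{d-1}.
\]
The following is the main theorem of Lee, Lee and Yeon \cite[Theorem 1.1]{LLY}.

\begin{te}\label{thm1}
Let $P\in\Z[t_1,\dots,t_N]$ be a non-singular form of degree $k$ with a
nontrivial integer zero, and assume that
\begin{equation}\label{hyp}
2\leq k<N-m-1\quad\text{and}\quad (k-1)2^k<N.
\end{equation}
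Then
\[
\lim_{A\to\infty}\varrho^{P,\mathrm{loc}}_{d,n}(A)=c_P,\quad\text{where}\quad
c_P=\frac{\sigma_\infty(T_\infty)\prod_p\sigma_p(T_p)}
{\sigma_\infty(\Omega_\infty)\prod_p\sigma_p(\Omega_p)}.
\]
\end{te}

\begin{rmk}
In the notation of \cite{LLY} one has $m=C_{n,d}(1,d-1)N$, so \eqref{hyp} is
exactly the range treated there. The four pairs with $n,d\in\{2,3\}$, excluded in
\cite{LLY}, do not satisfy \eqref{hyp}.
\end{rmk}

For $k=2$, Browning and Heath-Brown \cite[Corollary 1.6]{BHB21} had earlier
treated much more general families over quadrics of rank at least $5$. For
families over toric bases, see \cite{Hu,MSSW}. The second result
\cite[Theorem 1.2]{LLY} is a criterion for positivity.

\begin{te}\label{thm2}
Keep the hypotheses of Theorem \ref{thm1}. Assume that for every place $v$ there
is a non-zero $\bb_v\in\Q_v^N$ with $P(\bb_v)=0$ such that $V_{\bb_v}$ has a
smooth $\Q_v$-point. Then $c_P>0$.
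\end{te}

The condition $P(\bb_v)=0$ appears in the abstract of \cite{LLY} and is used in
the proof given there, so we have included it in the statement.

As in \cite{LLY}, Birch's theorem handles any finite set of places, and the
difficulty is to show that large primes rarely obstruct solubility. This needs an
upper bound for the number of zeros of $P$ in a residue class, uniform in the
modulus and with no loss of $A^\epsilon$. In \cite[Lemma 2.2]{LLY} the loss is
avoided by dividing the circle into three ranges, approximating a differenced
exponential sum in $kN$ variables on the major arcs, and bounding the complete
sums and oscillatory integrals that arise.

None of these steps is needed here. We observe that a Weyl sum can be cut into
progressions in a way that leaves the saving in Weyl's inequality unchanged, while
the length of the sum drops to a power of that saving. The $\epsilon$ is then
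harmless (Lemma \ref{rescale}). We also do without Bhargava's geometric sieve
\cite{Bh}, the Tarski--Seidenberg--Macintyre theorem and the binomial estimates
of \cite[Lemmas 2.4 and 2.5]{LLY}. The results we quote are all classical:
Birch's asymptotic formula, Weyl's inequality, the Lang--Weil estimate, Noether
normalization, and the basic properties of the discriminant.

\section*{Notation}

The hypotheses of Theorem \ref{thm1} are in force throughout. Implied constants
may depend on $n$, $d$, $P$ and, where it occurs, an arbitrary $\epsilon>0$.
Inequalities such as $1\leq\y\leq L$ apply to each coordinate. The letter $p$
denotes a prime, $\Q_\infty=\R$, and $e(z)=e^{2\pi iz}$.

\section*{Acknowledgement}

The theorems, the statement of Lemma \ref{class} and the substitution
$\beta=Q^k\alpha$ in its proof are due to Lee, Lee and Yeon \cite{LLY}.
Truncation to finitely many places is the method of \cite{PS,PV}. Lemma
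\ref{sieve} is a stripped-down form of Ekedahl's argument \cite{Ek}; compare
\cite[Theorem 3.3]{Bh} and \cite[Lemma 2.1]{BHB21}. The general idea of removing
an $\epsilon$ from a Weyl estimate by passing to a shorter scale is also known.
For $\epsilon$-free estimates in one variable, see Wooley
\cite[Theorem 1.2]{Wo03} and L\^e and Lott \cite[Appendix C]{LL}.

\section{Preliminaries}

We begin by quoting two results that go back to Birch \cite{Bi}.

\begin{lem}[Birch's asymptotic formula]\label{birch}
Let $\mathfrak B\subseteq\Omega_\infty$ be a box. For each $p$ let
$U_p\subseteq\Omega_p$ be a residue class modulo a power of $p$, with
$U_p=\Omega_p$ for all but finitely many $p$. As $A\to\infty$, the number of
$\ba\in\fA(A;P)$ that lie in $A\mathfrak B$ and in every $U_p$ is
\[
\Bigl(\sigma_\infty(\mathfrak B)\prod_p\sigma_p(U_p)+o(1)\Bigr)A^{N-k}.
\]
Moreover $0<\sigma_\infty(\Omega_\infty)\prod_p\sigma_p(\Omega_p)<\infty$, so
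that $\#\fA(A;P)\asymp A^{N-k}$.
\end{lem}

For this version, with a fixed congruence condition, see
\cite[Theorem 1.7]{BHB17}. The singular integral there converges absolutely, and
so equals $\sigma_\infty(\mathfrak B)$ by Fourier inversion. Positivity holds
because a nontrivial integer zero of $P$ is a non-singular zero at every place.

For real $\beta$ and real $L\geq1$, define
\begin{align*}
W(\beta,L)&=\sup_g\ L^{-N}\Bigl|\sum_{1\leq\y\leq L}e(\beta P(\y)+g(\y))\Bigr|,\\
H(\beta,L)&=\min_{q\in\N,\ b\in\Z}\ \max\{q,\ L^k|q\beta-b|\},
\end{align*}
where $g$ runs over the real polynomials of degree less than $k$. Both functions
have period $1$ in $\beta$. Put $\kappa=N/((k-1)2^{k-1})$, so that $\kappa>2$ by
\eqref{hyp}.

\begin{lem}[Weyl's inequality]\label{weyl}
One has $W(\beta,L)\ll L^{\epsilon}H(\beta,L)^{-\kappa}$.
\end{lem}

Birch's estimate is recorded in \cite[Lemma 3.6]{LZ}, uniformly in $g$. To read
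off the form above, apply that lemma to $k!P$ and $\beta/k!$, with its parameter
$Q$ equal to $H(\beta,L)/(4\cdot k!)$. This choice is admissible since
$H(\beta,L)\leq L^{k/2}$ by Dirichlet's theorem, and the definition of $H$ rules
out the alternative of a good rational approximation.

We now remove the factor $L^\epsilon$. Fix a number $\lambda$ with
$2<\lambda<\min\{\kappa,3\}$.

\begin{lem}\label{rescale}
One has $W(\beta,L)\ll H(\beta,L)^{-\lambda}$.
\end{lem}

\begin{proof}
Write $H=H(\beta,L)$. If $L\leq4H^4$, Lemma \ref{weyl} suffices, so assume that
$L>4H^4$. Let $q$ and $b$ attain the minimum defining $H$; they are necessarily
coprime. The interval $[L/(4H^3),L/(2H^3)]$ has length greater than $H\geq q$, so
it contains an integer $s\equiv1\bmod q$. Put
\[
K=L/s\in[2H^3,4H^3],\qquad \gamma=b/q+s^k(\beta-b/q).
\]
Then $\gamma\equiv s^k\beta\bmod1$ and $K^k|q\gamma-b|=L^k|q\beta-b|$.

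We claim that $H(\gamma,K)=H$. The pair $(q,b)$ gives the value $H$. If a pair
$(q',b')$ gave a smaller value, then
\[
|qb'-q'b|\leq q|q'\gamma-b'|+q'|q\gamma-b|<2H^2K^{-k}<1.
\]
Thus $(q',b')$ would be a positive integer multiple of $(q,b)$, and would give a
value of at least $H$. This contradiction proves the claim.

In the sum defining $W(\beta,L)$, write $\y=s\z-\bc$ with $0\leq\bc<s$. For each
of the $s^N$ choices of $\bc$, the phase is $s^k\beta P(\z)$ plus a polynomial of
degree less than $k$, and the range of $\z$ differs from $1\leq\z\leq K$ by
$O(K^{N-1})$ points. Hence, by Lemma \ref{weyl},
\[
W(\beta,L)\leq W(\gamma,K)+O(K^{-1})
\ll H^{3\epsilon-\kappa}+H^{-3}\ll H^{-\lambda}. \qedhere
\]
\end{proof}

The uniform bound in residue classes follows on integrating.

\begin{lem}\label{class}
Let $Q\leq A$ be a natural number. Each residue class modulo $Q$ contains
$O((A/Q)^{N-k})$ elements of $\fA(A;P)$.
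\end{lem}

\begin{proof}
Put $L=3A/Q$, and represent the class by $\bc$ with $-A-Q\leq\bc<-A$. Its elements
in $[-A,A]^N$ have the form $Q\y+\bc$ with $1\leq\y\leq L$, and
$P(Q\y+\bc)-Q^kP(\y)$ has degree less than $k$. By orthogonality, the number to
be estimated is at most
\[
\int_0^1\sum_{1\leq\y\leq L}e(\alpha P(Q\y+\bc))\,d\alpha
\ll L^N\int_0^1H(Q^k\alpha,L)^{-\lambda}\,d\alpha,
\]
by Lemma \ref{rescale}. By periodicity, the last integral equals
$\int_0^1H(\beta,L)^{-\lambda}d\beta$. The set of $\beta\in[0,1]$ with
$H(\beta,L)\leq R$ has measure at most $2R^2L^{-k}$, since each $q\leq R$
contributes at most $2RL^{-k}$. The integral is therefore
$\ll L^{-k}\sum_{j\geq0}2^{(2-\lambda)j}\ll L^{-k}$.
\end{proof}

Next we find congruences that hold whenever a large prime obstructs solubility.

\begin{lem}\label{relation}
There exist a number $p_0\geq2$, a linear map $\ell:\Z^N\to\Z^m$ and a polynomial
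$F\in\Z[u_1,\dots,u_m,t]$, whose leading coefficient in $t$ is an integer in
$[1,p_0]$, with the following property. If $p>p_0$, $\ba\in\Z^N$ and
$V_{\ba}(\Q_p)=\emptyset$, then
\begin{equation}\label{cong}
F(\ell(\ba),a_i)\equiv0\bmod p\qquad(1\leq i\leq N).
\end{equation}
\end{lem}

\begin{proof}
A form of degree $j$ has $N_j=\binom{n+j-1}{j}$ coefficients. The differences
$N_j-N_{j-1}=\binom{n+j-2}{n-2}$ are non-decreasing, so
$N_j+N_{d-j}\leq N_1+N_{d-1}=m$ for $0<j<d$. Hence the Zariski closure
$Y\subseteq\mathbb A^N_\Q$ of the set of products $h_1h_2$ of forms of degrees $j$
and $d-j$, with $0<j<d$, has dimension at most $m$.

By Noether normalization over an infinite field
\cite[Chapter 5, Exercise 16]{AM}, there are linear forms $\ell_1,\dots,\ell_m$
with integer coefficients such that each coordinate function $a_i$ on $Y$ is a
root of a monic polynomial over $\Q[\ell_1,\dots,\ell_m]$. Multiply these $N$
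polynomials and clear denominators to obtain $F$. When $f_{\ba}=h_1h_2$, the
equations $F(\ell(\ba),a_i)=0$ are polynomial identities over $\Z$ in the
coefficients of $h_1$ and $h_2$, so they hold in every field. Thus \eqref{cong}
holds whenever $f_{\ba}$ is zero or reducible over $\overline{\F}_p$.

Otherwise $f_{\ba}$ is absolutely irreducible modulo $p$. By the Lang--Weil
estimate \cite{LW} it then has $p^{n-1}+O(p^{n-3/2})$ zeros in $\F_p^n$, of which
$O(p^{n-2})$ are singular, with constants depending only on $n$ and $d$. For large
$p$ there is a non-singular zero, and Hensel's lemma gives
$V_{\ba}(\Q_p)\neq\emptyset$.
\end{proof}

Let $E_p(A)$ be the set of $\ba\in\fA(A;P)$ with $V_{\ba}(\Q_p)=\emptyset$.

\begin{lem}\label{sieve}
For $A>p_0$ one has
\[
\#E_p(A)\ll p^{-2}A^{N-k}\quad(p_0<p\leq A),\qquad
\#\bigcup_{p>A}E_p(A)\ll A^{N-k-1}.
\]
\end{lem}

\begin{proof}
By \eqref{hyp} we have $m\leq N-k-2$. For every $\bu\in\Z^m$, the polynomial
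$F(\bu,t)$ has $O(1)$ roots in $\Z$, and $O(1)$ roots modulo any $p>p_0$.

Let $p_0<p\leq A$. There are at most $p^m$ values of $\ell(\ba)$ modulo $p$, so
\eqref{cong} confines $E_p(A)$ to $O(p^m)$ residue classes. Lemma \ref{class}
gives $\#E_p(A)\ll p^m(A/p)^{N-k}$, which implies the first bound.

For the second bound, fix one of the $O(A^m)$ possible values $\bu$ of
$\ell(\ba)$. Only $O(1)$ vectors $\ba$ have all their coordinates among the
integer roots of $F(\bu,t)$. If any other $\ba$ with $\ell(\ba)=\bu$ lies in
$E_p(A)$, where $p>A$, then $p$ divides a non-zero value $F(\bu,t)$ with $t\in\Z$
and $|t|\leq A$. Each such value has size at most $A^{O(1)}$, and so has $O(1)$
prime factors exceeding $A$. This leaves $O(A)$ primes $p$. For each of them,
\eqref{cong} allows $O(1)$ values of every $a_i\in[-A,A]$. The total is
$O(A^{m+1})$, as required.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

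We first recall how $\sigma_v$ arises from a measure. Restrict Haar measure on
$\Q_v^N$ to the set $|P|_v\leq\eta$, and divide by the measure of
$\{t\in\Q_v:|t|_v\leq\eta\}$. Near a non-zero point of $P=0$ some
$\partial_iP$ is non-zero, and we may use $P$ as a coordinate in place of $y_i$.
This shows that, away from the origin, these measures converge weakly as
$\eta\to0$ to the Leray measure $\tau_v$ on $\{P=0\}\setminus\{\bz\}$, given
locally by
\begin{equation}\label{leray}
d\tau_v=|\partial_iP(\y)|_v^{-1}\prod_{j\neq i}dy_j.
\end{equation}
No mass collects at the origin, since homogeneity gives
$\sigma_v(t\Omega_v)=|t|_v^{N-k}\sigma_v(\Omega_v)$, which tends to $0$ with $t$.

Call a Borel set $S\subseteq\Omega_v$ \emph{regular} if $\tau_v(\partial S)=0$.
Such a set lies between two finite unions of boxes, or of residue classes when
$v=p$, whose $\tau_v$-measures are arbitrarily close. By the weak convergence just
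noted, $\sigma_v(S)$ exists and equals $\tau_v(S)$.

\begin{lem}\label{local}
Boxes, residue classes and the sets $T_v$ are regular. If a vector $\bb_v$ as in
Theorem \ref{thm2} exists, then $\sigma_v(T_v)>0$.
\end{lem}

\begin{proof}
Being non-singular in at least three variables, $P$ is irreducible. If it does not
divide a polynomial $G$, then in the chart \eqref{leray} the resultant of $P$ and
$G$ with respect to $y_i$ is a non-zero polynomial in the other coordinates.
Hence $\{G=0\}$ is $\tau_v$-null. In particular boxes are regular, while residue
classes have empty boundary.

The set $S_v=\{\ba\in\Q_v^N:V_{\ba}(\Q_v)\neq\emptyset\}$ is closed, because
$\PP^{n-1}(\Q_v)$ is compact. By the implicit function theorem, $\ba$ is an
interior point of $S_v$ whenever $f_{\ba}$ has a non-singular zero over $\Q_v$.
So $\partial S_v$ consists of singular forms. These are the zeros of the
discriminant $\Delta$, an irreducible polynomial of degree $n(d-1)^{n-1}$
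\cite[Chapter 13, \S1]{GKZ}. From $2^k<N\leq2^{n+d-2}$ we get
\[
k<n+d-2\leq n(d-1)\leq\deg\Delta,
\]
so $P$ does not divide $\Delta$. Thus $\tau_v(\partial S_v)=0$, and
$T_v=S_v\cap\Omega_v$ is regular.

Finally, a small non-zero multiple of $\bb_v$ is a zero of $P$ in the interior of
$T_v$. Hence $\tau_v(T_v)>0$ by \eqref{leray}.
\end{proof}

Put $c_v=\sigma_v(T_v)/\sigma_v(\Omega_v)\in[0,1]$, so that $c_P=\prod_vc_v$. For
a finite set $\Sigma$ of places, let $\varrho_\Sigma(A)$ be the proportion of
$\ba\in\fA(A;P)$ with $V_{\ba}(\Q_v)\neq\emptyset$ for all $v\in\Sigma$. These
conditions say that $\ba/A\in T_\infty$ when $v=\infty$, and that $\ba\in T_p$
when $v=p$. Approximating each regular set $T_v$ from inside and outside, and
applying Lemma \ref{birch}, we obtain
\begin{equation}\label{finite}
\lim_{A\to\infty}\varrho_\Sigma(A)=\prod_{v\in\Sigma}c_v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
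Let $A>M>p_0$, and let $\Sigma$ consist of $\infty$ and the primes $p\leq M$.
Since $\#\fA(A;P)\asymp A^{N-k}$, Lemma \ref{sieve} gives
\[
0\leq\varrho_\Sigma(A)-\varrho^{P,\mathrm{loc}}_{d,n}(A)
\ll\sum_{M<p\leq A}p^{-2}+A^{-1}\ll M^{-1}.
\]
By \eqref{finite}, the upper and lower limits of
$\varrho^{P,\mathrm{loc}}_{d,n}(A)$ are both
$c_\infty\prod_{p\leq M}c_p+O(M^{-1})$. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Every $c_v$ is positive, by Lemma \ref{local}. For $p>p_0$, the case
$\Sigma=\{p\}$ of \eqref{finite} and Lemma \ref{sieve} give
\[
1-c_p=\lim_{A\to\infty}\frac{\#E_p(A)}{\#\fA(A;P)}\ll p^{-2}.
\]
Thus $\sum_p(1-c_p)$ converges, and $c_P=\prod_vc_v>0$.
\end{proof}

\end{document}
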